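\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hyponormal polynomials in dual Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B35; Secondary 47B20, 32A36.}

\keywords{dual Toeplitz operator, hyponormality, subnormality, Bergman space, $\varTheta$-class.}

\begin{abstract}
We study when $p(S_\phi)$ is hyponormal, where $p$ is a polynomial and $S_\phi$ is a dual Toeplitz operator with bounded measurable symbol on a domain in $\mathbb{C}^d$. In degree one, the criterion found by Kong, Li, Sun and Zheng for the disk holds on every domain. In degree $n\geq 2$, if $\phi$ takes more than $2n^2$ values, then $p(S_\phi)$ is hyponormal only when $S_\phi$ is normal or co-analytic. For $n=2$ and a bounded domain, this is true for every symbol. As an application, every subnormal dual Toeplitz operator is normal or co-analytic, which answers a question of those authors. We also prove that, on a bounded domain, every $\varTheta$-class dual Toeplitz operator is normal.
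\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $\Omega$ be a connected open subset of $\mathbb{C}^d$ and $\omega$ a positive continuous function on $\Omega$. Write $L^2=L^2(\Omega,\omega\,dV)$, where $dV$ is Lebesgue measure. The Bergman space $L^2_a$ is the closed subspace of analytic functions in $L^2$, and we always assume that $L^2_a\neq\{0\}$. The classical case is that of the unit disk $\mathbb{D}$ with constant weight. Let $P$ be the orthogonal projection onto $L^2_a$ and put $Q=I-P$. For $\phi\in L^\infty(\Omega)$, multiplication by $\phi$ on $L^2=L^2_a\oplus(L^2_a)^\perp$ takes the form
$$M_\phi=\begin{pmatrix}T_\phi&H_{\bar\phi}^*\\ H_\phi&S_\phi\end{pmatrix}.$$
Here $T_\phi h=P(\phi h)$ is the Toeplitz operator, $H_\phi h=Q(\phi h)$ is the Hankel operator, and
$$S_\phi g=Q(\phi g),\qquad g\in(L^2_a)^\perp,$$
is the dual Toeplitz operator. The basic theory of $S_\phi$ on the disk is due to Stroethoff and Zheng \cite{SZ}. Symbols are identified when they agree almost everywhere. In particular, $\phi$ \emph{takes at most $N$ values} if $\phi(z)$ lies in a fixed set of $N$ points for almost every $z$.

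A bounded operator $A$ is \emph{hyponormal} if $A^*A\geq AA^*$, and \emph{subnormal} if it has a normal extension. Every polynomial in a subnormal operator is hyponormal. There are two evident kinds of subnormal dual Toeplitz operators. We call $\phi$ \emph{collinear} if its values lie on a straight line; then $S_\phi$ is normal. We call $S_\phi$ \emph{co-analytic} if $\bar\phi$ belongs to the algebra $H^\infty(\Omega)$ of bounded analytic functions; then $M_\phi$ is a normal extension of $S_\phi$.

Hyponormal dual Toeplitz operators on the disk were described by Ding, Wu and Zhao \cite{DWZ} for harmonic symbols. Kong, Li, Sun and Zheng recently settled the case of general symbols.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{KLSZ}}]\label{known}
For $\phi\in L^\infty(\mathbb{D})$, the operator $S_\phi$ is hyponormal exactly when $\bar\phi-u\phi\in H^\infty(\mathbb{D})$ for some $u\in H^\infty(\mathbb{D})$ with $\|u\|_\infty\leq1$.
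\end{theorem}

This is the counterpart of the criterion of Cowen \cite{Cowen} and Nakazi and Takahashi \cite{NT} for Toeplitz operators on the Hardy space. Our main theorem replaces the disk by an arbitrary domain and $S_\phi$ by a polynomial in $S_\phi$.

\begin{theorem}\label{main}
Let $\phi\in L^\infty(\Omega)$ and let $p$ be a polynomial of degree $n$.
\begin{enumerate}[(a)]
\item Suppose $n=1$. Then $p(S_\phi)$ is hyponormal if and only if $\bar\phi-u\phi\in H^\infty(\Omega)$ for some $u\in H^\infty(\Omega)$ with $\|u\|_\infty\leq1$.
\item Suppose $n\geq2$ and $\phi$ takes more than $2n^2$ values. Then $p(S_\phi)$ is hyponormal if and only if $S_\phi$ is normal or co-analytic.
\item Suppose $n=2$ and $\Omega$ is bounded. Then, whatever the number of values of $\phi$, the operator $p(S_\phi)$ is hyponormal if and only if $S_\phi$ is normal or co-analytic.
\end{enumerate}
\end{theorem}

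Part (a) contains Theorem \ref{known}, and its proof is an adaptation of the one in \cite{KLSZ}. Parts (b) and (c) are new already on the disk. They assume neither that $S_\phi$ is hyponormal nor that $\phi$ has any regularity. Part (b) applies in all degrees to every symbol that is not a simple function, and so to every nonconstant continuous symbol. Some restriction on simple symbols is necessary in this generality, as Remark \ref{sharp}(a) shows. We have not decided whether one is necessary on the disk when $n\geq3$; see Remark \ref{sharp}(b).

Halmos \cite{Halmos} asked whether a subnormal Toeplitz operator on the Hardy space must be normal or analytic. Ito and Wong \cite{IW} proved this for polynomials in an inner function and its conjugate, and Abrahamse \cite{Ab} proved it for symbols of bounded type. Cowen and Long \cite{CL} then found a counterexample. The analogous problem for dual Toeplitz operators on the disk is \cite[Question 1.9]{KLSZ}. It is answered in \cite[Theorem 1.10]{KLSZ} for harmonic polynomial symbols, by testing $S_\phi^2$ on explicit functions. The next theorem answers it for all bounded symbols, on all domains.

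\begin{theorem}\label{sub}
For $\phi\in L^\infty(\Omega)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $S_\phi$ is subnormal;
\item $S_\phi$ is hyponormal, and so is $p(S_\phi)$ for some polynomial $p$ of degree at least two;
\item $S_\phi$ is normal or co-analytic.
\end{enumerate}
If $\Omega$ is bounded, they are also equivalent to the hyponormality of $S_\phi^2$ alone.
\end{theorem}

Thus the usual classes between hyponormality and subnormality (the quadratically hyponormal, polynomially hyponormal and $k$-hyponormal operators, $k\geq2$) all coincide with the subnormal class for dual Toeplitz operators.

Theorem \ref{main} is proved in Section \ref{sec2}. In Section \ref{sec3} we deduce Theorem \ref{sub} and show that $\varTheta$-class dual Toeplitz operators on a bounded domain are normal. The latter was proved in \cite[Theorem 3.2]{KLSZ} for harmonic symbols on the disk.

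\section{Proof of the main results}\label{sec2}

Fix $\phi\in L^\infty(\Omega)$ and abbreviate
$$S=S_\phi,\qquad T=T_\phi,\qquad H=H_\phi,\qquad G=H_{\bar\phi}.$$
Let $K_w$ be the reproducing kernel of $L^2_a$ at $w$. The definitions give, for $\xi\in L^2$,
\begin{align}
SQ\xi&=Q(\phi\xi)-HP\xi, & S^*Q\xi&=Q(\bar\phi\xi)-GP\xi,\label{SQ}\\
H^*Q\xi&=P(\bar\phi\xi)-T^*P\xi, & G^*Q\xi&=P(\phi\xi)-TP\xi.\label{HQ}
\end{align}
Since $S^*S=S_{|\phi|^2}-GG^*$ and $SS^*=S_{|\phi|^2}-HH^*$, we also have
\begin{equation}\label{comm}
S^*S-SS^*=HH^*-GG^*.
\end{equation}

We begin with three elementary facts. On the disk, the first is due to Das \cite{Das}.

\begin{lemma}\label{basic}
Let $\psi\in L^\infty(\Omega)$.
\begin{enumerate}[(i)]
\item If $\psi h$ is analytic for some analytic $h\not\equiv0$, then $\psi\in H^\infty(\Omega)$. In particular, this holds if $H_\psi$ is not injective.
\item If $\bar\psi-c\psi$ is analytic for some constant $c$ with $|c|=1$, then $\psi$ is collinear.
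\item If $\Omega$ is bounded and $T_\psi$ is a scalar operator, then $\psi$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\psi$ is bounded and analytic off the zero set of $h$, so Riemann's extension theorem applies.

(ii) The analytic function $f=\bar\psi-c\psi$ satisfies $\bar f=-\bar cf$, so it is constant. The values of $\psi$ lie on the line $\{\lambda:\bar\lambda-c\lambda=f\}$.

(iii) Let $T_\psi=cI$ and take $0\neq h\in L^2_a$. For analytic polynomials $q_1,q_2$ we have $q_1h,q_2h\in L^2_a$, and hence
$$\int_\Omega q_1\bar q_2(\psi-c)|h|^2\omega\,dV=0.$$
By the Stone--Weierstrass theorem, $\psi=c$.
\end{proof}

We use Douglas's theorem \cite{Douglas} in the following form: two bounded operators $A,B$ with the same target space satisfy $AA^*\leq BB^*$ if and only if $A=BW$ for a contraction $W$.

\begin{proof}[{\bf Proof of Theorem \ref{main}(a)}]
We may take $p(t)=t$. By \eqref{comm}, $S$ is hyponormal if and only if $G=HW$ for a contraction $W$ on $L^2_a$. If $u$ is as in the statement, then $W=T_u$ has this property.

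Conversely, let $G=HW$ with $\|W\|\leq 1$. If $\phi$ is analytic, then $H=0$ and $G=0$, so $\bar\phi$ is analytic and we take $u=0$. Suppose $\phi$ is not analytic. For each $h\in L^2_a$ the function $f_h=\bar\phi h-\phi Wh$ is analytic, and for $g,h\in L^2_a$,
$$\phi\,(hWg-gWh)=gf_h-hf_g.$$
Lemma \ref{basic}(i) gives $hWg=gWh$. Fix $h\neq0$ and put $u=(Wh)/h$. If $h(w)\neq0$, then $K_w\neq 0$, and the choice $g=K_w$ yields
$$|u(w)|\,\|K_w\|^2=|(WK_w)(w)|=|\langle WK_w,K_w\rangle|\leq\|K_w\|^2.$$
So $u$ extends to a function in $H^\infty(\Omega)$ of norm at most one. Finally $(\bar\phi-u\phi)h=f_h$, so $\bar\phi-u\phi\in H^\infty(\Omega)$ by Lemma \ref{basic}(i).
\end{proof}

For higher degrees we use test functions that behave as though the pair $(\phi,\bar\phi)$ had a prescribed value $(X,Y)\in\mathbb{C}^2$. The point $(X,Y)$ may be arbitrarily large, and $Y$ need not equal $\bar X$.

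Fix $n\geq2$, and let $\mathcal{P}_n$ be the space of polynomials $F(X,Y)$ of degree at most $n$ in each variable. Let $\mu$ be a linear functional on $\mathcal{P}_n$ and $h\in L^2_a$. We call $(\mu,h)$ \emph{admissible} if there is a sequence $\xi_\nu\in L^2$, not necessarily bounded, such that
\begin{equation}\label{adm}
P\big(F(\phi,\bar\phi)\xi_\nu\big)\longrightarrow\mu(F)h\quad\text{in norm, for every }F\in\mathcal{P}_n.
\end{equation}
A \emph{relation} is a family $a=(a_{jk})_{0\leq j,k\leq n}$ in $L^2_a$ with $\sum a_{jk}\bar\phi^j\phi^k=0$ almost everywhere. For $w\in\Omega$ put
$$Z_w=\Big\{(X,Y)\in\mathbb{C}^2:\ \sum_{j,k}\overline{a_{jk}(w)}X^jY^k=0\text{ for every relation }a\Big\}.$$

\begin{lemma}\label{test}
The pair $(\mu,h)$ is admissible in each of the following cases:
\begin{enumerate}[(i)]
\item $h$ is a multiple of $K_w$, and $\mu$ is a linear combination of evaluations at points of $Z_w$;
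\item $h\in L^2_a$ is arbitrary, and $\mu$ is a linear combination of evaluations at points $(\lambda,\bar\lambda)$ for which $\{\phi=\lambda\}$ has positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the operator $\xi\mapsto\big(P(\phi^j\bar\phi^k\xi)\big)_{j,k}$ from $L^2$ to the direct sum of $(n+1)^2$ copies of $L^2_a$. Its adjoint is $a\mapsto\sum a_{jk}\bar\phi^j\phi^k$. Hence the closure of its range is the orthogonal complement of the space of relations. It is therefore enough to check that $(X^jY^kh)_{j,k}$ is orthogonal to every relation $a$, for each point $(X,Y)$ in question. In case (i) this is the definition of $Z_w$. In case (ii) the analytic function $\sum a_{jk}\bar\lambda^j\lambda^k$ vanishes on a set of positive measure. It is thus identically zero, and so orthogonal to $h$.
\end{proof}

The next lemma supplies large points of $Z_w$.

\begin{lemma}\label{curve}
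Suppose $\phi$ takes more than $2n^2$ values. Then there is a point $w$ with $K_w\neq0$ such that $Z_w$ contains either a line $\{X_0\}\times\mathbb{C}$ or a sequence of points $(X,Y)$ with $|X|\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the field of fractions of the ring of analytic functions on $\Omega$. Regard each relation as the polynomial $a(s,t)=\sum a_{jk}s^jt^k$ in $\mathcal{K}[s,t]$, and let $\mathcal{V}$ be the $\mathcal{K}$-linear span of these polynomials. Every $b\in\mathcal{V}$ has degree at most $n$ in each variable and satisfies $b(\bar\phi,\phi)=0$ almost everywhere.

We claim that some nonconstant $g\in\mathcal{K}[s,t]$ divides all elements of $\mathcal{V}$. Suppose not, and take $0\neq b_1\in\mathcal{V}$. For each irreducible factor of $b_1$, the elements of $\mathcal{V}$ that it divides form a proper subspace. Since $\mathcal{K}$ is infinite, these finitely many subspaces do not cover $\mathcal{V}$. So some $b_2\in\mathcal{V}$ is coprime to $b_1$. The ideal $(b_1,b_2)$ then contains a nonzero $r_1\in\mathcal{K}[t]$ of degree at most $2n^2$: take the resultant with respect to $s$, or $b_1$ itself if it does not involve $s$. In the same way it contains a nonzero $r_2\in\mathcal{K}[s]$. Thus
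$$r_1(\phi)=0,\qquad r_2(\bar\phi)=0$$
almost everywhere. These equations persist when we replace $r_1,r_2$ by their monic square-free parts, and we do so.

Remove from $\Omega$ the zero sets of the denominators of the coefficients and of the two discriminants. This is a closed null set. What remains is a countable union of balls $U$ on each of which the roots $f_i$ of $r_1$ and $g_l$ of $r_2$ are analytic functions. Up to a null set, $U$ is the union of the sets $\{\phi=f_i=\bar g_l\}$. If one of them has positive measure, then the real analytic function $f_i-\bar g_l$ vanishes on $U$, so $f_i$ is a constant $\lambda$. Then $r_1(\lambda)\in\mathcal{K}$ vanishes on $U$, and hence is the zero element of $\mathcal{K}$. So $\phi$ is almost everywhere equal to one of the at most $2n^2$ constant roots of $r_1$. This contradiction proves the claim.

Normalize $g$ so that its leading coefficient in the lexicographic order is $1$. Choose $w$ with $K_w\neq0$ at which the denominators of the coefficients of $g$ do not vanish. For a relation $a$, long division by $g$ involves only sums and products of coefficients of $a$ and $g$. So the coefficients of $a/g$ are analytic near $w$. Evaluating coefficients at $w$, we find that the nonconstant polynomial $g_w\in\mathbb{C}[s,t]$ divides $\sum a_{jk}(w)s^jt^k$. Consequently
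$$Z_w\supseteq\{(X,Y):g_w(\bar X,\bar Y)=0\}.$$
If $g_w$ does not involve $t$, this set contains a line $\{X_0\}\times\mathbb{C}$. Otherwise it contains a point $(X,Y)$ for all but finitely many $X$.
\end{proof}

\begin{lemma}\label{direction}
Let $K_w\neq0$. Suppose that, along a sequence in $Z_w$,
$$r=|X|+|Y|\to\infty\quad\text{and}\quad(X/r,Y/r)\to(\alpha,\beta).$$
If $\beta HK_w=\alpha GK_w$, then $\phi$ is collinear.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(i), $\psi=\beta\phi-\alpha\bar\phi$ belongs to $H^\infty(\Omega)$. Therefore $(\beta K_w)\phi-(\alpha K_w)\bar\phi-\psi K_w=0$ is a relation. As $K_w(w)>0$, every point of $Z_w$ satisfies
$$\bar\beta Y-\bar\alpha X=\overline{\psi(w)}.$$
Dividing by $r$ and passing to the limit gives $|\beta|=|\alpha|$. Since $|\alpha|+|\beta|=1$, Lemma \ref{basic}(ii) applies with $c=\beta/\alpha$.
\end{proof}

We now evaluate the self-commutator on the test functions. Let $p$ be monic of degree $n$, and let $\bar p$ be the polynomial with conjugate coefficients. Write
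$$\frac{p(t)-p(X)}{t-X}=\sum_{j=0}^{n-1}p_j(t)X^j,$$
so that $p_j$ has degree $n-1-j$ and $p_{n-1}=1$. Put
$$D=p(S)^*p(S)-p(S)p(S)^*,\qquad A_j=p_j(S)H,\qquad B_k=p_k(S)^*G.$$
Note that $A_{n-1}=H$ and $B_{n-1}=G$. Below, sums without indicated limits run from $0$ to $n-1$.

\begin{lemma}\label{limit}
For each $h\in L^2_a$ there are polynomials $\rho_j,\sigma_j$ $(0\leq j\leq n-1)$ of degree at most $n-j$, with
$$\rho_{n-1}(Y)=\|h\|^2Y-\langle T^*h,h\rangle,$$
that have the following property. Let $(\mu,h)$ be admissible, let $\xi_\nu$ satisfy \eqref{adm}, and set
$$x=\sum_j\mu(X^j)A_jh,\qquad y=\sum_k\mu(Y^k)B_kh.$$
Then $\langle DQ\xi_\nu,Q\xi_\nu\rangle$ converges to
\begin{equation}\label{delta}
\begin{aligned}
\delta(\mu)={}&\big(|\mu(\bar p(Y))|^2-|\mu(p(X))|^2\big)\|h\|^2+\|x\|^2-\|y\|^2\\
&-2\operatorname{Re}\sum_j\mu\big(p(X)\rho_j(Y)\big)\overline{\mu(X^j)}\\
&+2\operatorname{Re}\sum_k\mu\big(\bar p(Y)\sigma_k(X)\big)\overline{\mu(Y^k)}.
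\end{aligned}
\end{equation}
If $\mu$ is evaluation at the point $(X,Y)$, then $DQ\xi_\nu$ converges to
\begin{equation}\label{Delta}
\Delta(X,Y)=\big(\bar p(Y)-p(S)^*\big)x-\big(p(X)-p(S)\big)y.
\end{equation}
\end{lemma}

\begin{proof}
Induction on $m$ in \eqref{SQ} gives
\begin{equation}\label{power}
S^mQ\xi=Q(\phi^m\xi)-\sum_{j=0}^{m-1}S^{m-1-j}HP(\phi^j\xi),
\end{equation}
and the same formula with $S,H,\phi$ replaced by $S^*,G,\bar\phi$. Hence
\begin{align}
p(S)Q\xi&=Q\big(p(\phi)\xi\big)-\sum_jA_jP(\phi^j\xi),\label{pS}\\
p(S)^*Q\xi&=Q\big(\overline{p(\phi)}\xi\big)-\sum_kB_kP(\bar\phi^k\xi).\label{pSstar}
\end{align}
We have $A_j^*=H^*p_j(S)^*$, and $p_j$ has degree $n-1-j$. So the version of \eqref{power} for $S^*$, together with \eqref{HQ}, provides bounded operators $L_{jk}$ on $L^2_a$ such that
$$A_j^*Q\eta=\sum_{k=0}^{n-j}L_{jk}P(\bar\phi^k\eta),\qquad\eta\in L^2.$$
Here $L_{n-1,1}=I$ and $L_{n-1,0}=-T^*$. Define $\rho_j(Y)=\sum_{k=0}^{n-j}\langle L_{jk}h,h\rangle Y^k$. By \eqref{pS},
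\begin{align*}
\|p(S)Q\xi\|^2-\|p(\phi)\xi\|^2={}&-\|P(p(\phi)\xi)\|^2+\Big\|\sum_jA_jP(\phi^j\xi)\Big\|^2\\
&-2\operatorname{Re}\sum_j\sum_{k=0}^{n-j}\big\langle L_{jk}P(\bar\phi^kp(\phi)\xi),P(\phi^j\xi)\big\rangle.
\end{align*}
For $\xi=\xi_\nu$, the right side converges by \eqref{adm} to
$$-|\mu(p(X))|^2\|h\|^2+\|x\|^2-2\operatorname{Re}\sum_j\mu\big(p(X)\rho_j(Y)\big)\overline{\mu(X^j)}.$$
The same computation, starting from \eqref{pSstar}, defines the $\sigma_k$ and gives the limit of $\|p(S)^*Q\xi_\nu\|^2-\|p(\phi)\xi_\nu\|^2$. Subtracting the two limits yields \eqref{delta}.

Next, apply $p(S)^*$ to \eqref{pS} and $p(S)$ to \eqref{pSstar}, and use these two formulas once more. The terms $Q(|p(\phi)|^2\xi)$ cancel, and we obtain
\begin{align*}
DQ\xi={}&\sum_jA_jP\big(\phi^j\overline{p(\phi)}\xi\big)-p(S)^*\sum_jA_jP(\phi^j\xi)\\
&-\sum_kB_kP\big(\bar\phi^kp(\phi)\xi\big)+p(S)\sum_kB_kP(\bar\phi^k\xi).
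\end{align*}
Now \eqref{adm} gives \eqref{Delta}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}(b)}]
If $S$ is normal or co-analytic, then it is subnormal and $p(S)$ is hyponormal. Conversely, suppose $p(S)$ is hyponormal. We may assume that $p$ is monic. Then $D\geq0$, so $\delta(\mu)\geq0$ for every admissible pair. Take $w$ from Lemma \ref{curve} and let $h=K_w/\|K_w\|$. By Lemma \ref{test}(i), we may use any linear combination $\mu$ of evaluations at points of $Z_w$. After passing to a subsequence, we are in one of three cases.

\emph{Case 1. $Z_w$ contains a line $\{X_0\}\times\mathbb{C}$.}
The polynomials $1,Y,\dots,Y^{n-1},\bar p(Y)$ are a basis of the polynomials in $Y$ of degree at most $n$. By interpolation, there is a combination $\mu$ of evaluations at $n+1$ points of the line such that
$$\mu(Y^k)=0\quad(0\leq k\leq n-2),\qquad\mu(Y^{n-1})=1,\qquad\mu(\bar p(Y))=0.$$
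Since $n\geq2$, we have $\mu(1)=0$. As $X=X_0$ on the line, it follows that $\mu(X^j)$, $\mu(p(X))$ and $\mu(\bar p(Y)\sigma_k(X))$ all vanish. So $x=0$ and $y=Gh$, and \eqref{delta} reduces to
$$\delta(\mu)=-\|Gh\|^2.$$
Thus $H_{\bar\phi}h=0$, and $S$ is co-analytic by Lemma \ref{basic}(i).

\emph{Case 2. $Z_w$ contains a sequence along which $|X|\to\infty$ and $Y$ is bounded.}
Let $\mu$ be evaluation at $(X,Y)$. Then \eqref{delta} gives
$$\delta(\mu)=-|X|^{2n}+O(|X|^{2n-1}),$$
which is eventually negative. So this case does not occur.

\emph{Case 3. $Z_w$ contains a sequence along which $|X|\to\infty$ and $|Y|\to\infty$.}
Put $r=|X|+|Y|$. We may assume that $(X/r,Y/r)\to(\alpha,\beta)$. Let $\mu$ again be evaluation at $(X,Y)$. The degree bounds on $\rho_j$ and $\sigma_k$ show that $\delta(\mu)=O(r^{2n})$. Since $D\geq0$, we have $\|Dg\|^2\leq\|D\|\langle Dg,g\rangle$ for all $g\in(L^2_a)^\perp$. Taking $g=Q\xi_\nu$ and letting $\nu\to\infty$, we get
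\begin{equation}\label{growth}
\|\Delta(X,Y)\|=O(r^n).
\end{equation}
On the other hand, \eqref{Delta} shows that $\Delta$ is a polynomial in $X,Y$ with vector coefficients, of the form
$$\Delta(X,Y)=X^{n-1}Y^{n-1}(YHh-XGh)+E(X,Y),$$
where each monomial of $E$ properly divides $X^{n-1}Y^n$ or $X^nY^{n-1}$. Hence $\|E(X,Y)\|=o(|XY|^{n-1}r)$. Also $r^n=o(|XY|^{n-1}r)$, because $n\geq2$ and $r/|XY|\to0$. Dividing by $(XY)^{n-1}r$ and using \eqref{growth}, we obtain $\beta Hh=\alpha Gh$. By Lemma \ref{direction}, $\phi$ is collinear, so $S$ is normal.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}(c)}]
Only the necessity needs proof. After completing the square and translating $\phi$, we may assume that $p(t)=t^2$. By part (b), we may also assume that $\phi$ takes finitely many values, each on a set of positive measure. Suppose that they do not lie on a line. We will derive a contradiction.

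There are three values $\lambda_1,\lambda_2,\lambda_3$ whose circumscribed closed disk $\{|\lambda-c|\leq R\}$ contains all values of $\phi$. Indeed, let $\lambda_1,\lambda_2$ be adjacent vertices of the convex hull of the values. Among the values off the line through them, let $\lambda_3$ be one from which the segment $[\lambda_1,\lambda_2]$ is seen under the smallest angle.

As $\lambda_1,\lambda_2,\lambda_3$ are not on a line, some combination $\mu$ of the evaluations at the points $(\lambda_l,\bar\lambda_l)$ satisfies
$$\mu(1)=0,\qquad\mu(X)=1,\qquad\mu(Y)=0.$$
We regard $\mu$ as acting on all functions on these three points. There $t=X-c$ satisfies $Y=\bar c+R^2/t$ and a cubic equation $t^3=e_1t^2-e_2t+e_3$ with $|e_3|=R^3$. We have $\mu(t)=1$ and $\mu(1)=\mu(1/t)=0$. Dividing the cubic equation by $t$ and by $t^2$ gives $\mu(t^2)=e_1$ and $\mu(t^{-2})=1/e_3$. With $\gamma=e_1+2c$, it follows that
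$$\mu(X^2)=\gamma,\qquad|\mu(Y^2)|=R,\qquad\mu(X^2Y)=\bar c\gamma+R^2.$$

Let $h\in L^2_a$ be any unit vector and put $\tau=\langle Th,h\rangle$. The pair $(\mu,h)$ is admissible by Lemma \ref{test}(ii). In \eqref{delta} we have $x=Hh$, $y=0$ and $\rho_1(Y)=Y-\bar\tau$. Moreover,
$$\|Hh\|^2=\|(\phi-c)h\|^2-\|(T-c)h\|^2\leq R^2-|\tau-c|^2.$$
Therefore
$$0\leq\delta(\mu)=R^2-|\gamma|^2+\|Hh\|^2-2\operatorname{Re}\big(\bar c\gamma+R^2-\bar\tau\gamma\big)\leq-|\tau-c-\gamma|^2.$$
So $\langle Th,h\rangle=c+\gamma$ for every unit vector $h$, and $T$ is scalar. By Lemma \ref{basic}(iii), $\phi$ is constant, which is the required contradiction.
\end{proof}

\begin{remark}\label{sharp}
\begin{enumerate}[(a)]
\item Neither the hypothesis on the values in part (b) nor the boundedness in part (c) can simply be dropped. Let $\Omega=\mathbb{C}$ and $\omega(z)=(1+|z|^2)^{-2}$, so that $L^2_a$ consists of the constants. For $n\geq 2$, cut the plane into $n+1$ equal sectors at the origin and let $\phi=e^{2\pi ik/(n+1)}$ on the $k$-th one. The functions $1,\phi,\dots,\phi^n$ are orthogonal, and their span reduces $M_\phi$. Hence $S_\phi$ is the orthogonal sum of a normal operator and a nilpotent Jordan block of order $n$. So $S_\phi^n$ is normal, although $S_\phi$ is not even hyponormal.

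\item On the disk, Theorem \ref{main} leaves open only the case where $n\geq3$ and $\phi$ takes at most $2n^2$ values. This case is linked to the zero-product problem for Toeplitz operators (see \cite{WZ} for recent work). Suppose $\phi$ takes three values, not on a line, on sets with characteristic functions $\chi_1,\chi_2,\chi_3$. Suppose also that $T_\phi$ is normal with finite spectrum. Each $T_{\chi_l}$ is a combination of $I,T_\phi,T_\phi^*$, and so is scalar on every eigenspace $\mathcal{E}$ of $T_\phi$. Then $M_\phi$ and $P$ act on $\chi_1\mathcal{E}\oplus\chi_2\mathcal{E}\oplus\chi_3\mathcal{E}$ as constant $3\times3$ matrices, and $P=0$ on the orthogonal complement of all these spaces. It follows that $p(S_\phi)=0$ for some nonzero polynomial $p$. To remove the restriction in all degrees, one must therefore exclude such symbols. They would satisfy $\prod_{\lambda\in\sigma(T_\phi)}T_{\phi-\lambda}=0$.
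\end{enumerate}
\end{remark}

\section{Subnormal and $\varTheta$-class dual Toeplitz operators}\label{sec3}

When $S_\phi$ itself is hyponormal, part (a) of Theorem \ref{main} disposes of the simple symbols left out by part (b).

\begin{proof}[{\bf Proof of Theorem \ref{sub}}]
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) were noted in the introduction. Assume (ii). If $\phi$ takes infinitely many values, then (iii) follows from Theorem \ref{main}(b).

Suppose $\phi$ takes finitely many values. By Theorem \ref{main}(a), there is $u\in H^\infty(\Omega)$ with $\|u\|_\infty\leq1$ such that $f=\bar\phi-u\phi$ is analytic. If $u$ is a unimodular constant, then $\phi$ is collinear by Lemma \ref{basic}(ii). Otherwise $|u|<1$ on $\Omega$ by the maximum principle, and, as in \cite{KLSZ}, solving for $\phi$ gives
$$\phi=\frac{\bar uf+\bar f}{1-|u|^2}.$$
Then $\phi$ is continuous and takes finitely many values, so it is constant. In both cases $S_\phi$ is normal. The last assertion of the theorem follows from Theorem \ref{main}(c).
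\end{proof}

An operator $A$ belongs to the class $\varTheta$, studied by Campbell \cite{Campbell}, if $A^*A$ commutes with $A+A^*$. This class contains the quasinormal operators, for which $A^*A$ commutes with $A$. Guediri \cite{Guediri} showed that a quasinormal dual Toeplitz operator on the disk with analytic or co-analytic symbol is normal. In \cite[Theorem 3.2]{KLSZ} the same conclusion was obtained for the class $\varTheta$ and bounded harmonic symbols. The method of Section \ref{sec2} removes all conditions on the symbol.

\begin{theorem}\label{theta}
Let $\Omega$ be bounded and $\phi\in L^\infty(\Omega)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $S_\phi\in\varTheta$;
\item $\phi$ is collinear;
\item $S_\phi$ is normal.
\end{enumerate}
In particular, every quasinormal dual Toeplitz operator on $\Omega$ is normal.
\end{theorem}

\begin{proof}
Only (i)$\Rightarrow$(ii) requires an argument. Put $C=S^*S-SS^*$, which equals $HH^*-GG^*$ by \eqref{comm}. The commutator of $S^*S$ with $S+S^*$ is $CS-S^*C$, so (i) says that
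\begin{equation}\label{CS}
CS=S^*C.
\end{equation}
We use Lemmas \ref{test}--\ref{direction} with $n=2$.

Suppose first that $\phi$ takes infinitely many values. Take $w$ from Lemma \ref{curve} and let $h=K_w/\|K_w\|$. For $(X,Y)\in Z_w$, let $\xi_\nu$ satisfy \eqref{adm} with $\mu$ the evaluation at $(X,Y)$. Define
$$e(X,Y)=H(Y-T^*)h-G(X-T)h.$$
By \eqref{HQ}, $CQ\xi_\nu\to e(X,Y)$ and $CQ(\phi\xi_\nu)\to Xe(X,Y)$. Applying \eqref{CS} to $Q\xi_\nu$ and using \eqref{SQ}, we find
\begin{equation}\label{e}
(X-S^*)e(X,Y)=CHh\qquad\text{for all }(X,Y)\in Z_w.
\end{equation}

\emph{Case 1. $Z_w$ contains a sequence along which $|X|\to\infty$.}
By \eqref{e}, $e(X,Y)\to0$. We may assume that $(X/r,Y/r)\to(\alpha,\beta)$, where $r=|X|+|Y|$. Dividing $e(X,Y)$ by $r$ gives $\beta Hh=\alpha Gh$. So $\phi$ is collinear by Lemma \ref{direction}.

\emph{Case 2. $Z_w$ contains a line $\{X_0\}\times\mathbb{C}$.}
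The coefficient of $Y$ in \eqref{e} gives $(X_0-S^*)Hh=0$. Take the sequence $\xi_\nu$ belonging to the point $(X_0,Y_0)$, where $Y_0=\langle T^*h,h\rangle$. By \eqref{SQ} and \eqref{HQ},
\begin{align*}
0&=\langle Q\xi_\nu,(X_0-S^*)Hh\rangle=\langle H^*(\bar X_0-S)Q\xi_\nu,h\rangle\\
&\longrightarrow(\bar X_0-X_0)\langle(Y_0-T^*)h,h\rangle+\|Hh\|^2=\|Hh\|^2.
\end{align*}
So $Hh=0$. Lemma \ref{direction}, with $(\alpha,\beta)=(0,1)$, shows that $\phi$ is collinear.

Now suppose that $\phi$ takes finitely many values, three of which are not on a line. There are combinations $\mu,\mu'$ of the evaluations at the three corresponding points $(\lambda,\bar\lambda)$ such that
$$\mu(1)=\mu(Y)=0,\quad\mu(X)=1,\qquad\mu'(1)=\mu'(X)=0,\quad\mu'(Y)=1.$$
Let $h\in L^2_a$ be any unit vector. By Lemma \ref{test}(ii), there are sequences $\xi_\nu,\xi'_\nu$ satisfying \eqref{adm} for $(\mu,h)$ and $(\mu',h)$. Put $g_\nu=Q\xi_\nu$ and $g'_\nu=Q\xi'_\nu$. Formulas \eqref{SQ} and \eqref{HQ} give
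\begin{align*}
H^*g_\nu&\to0, & H^*Sg_\nu&\to(\mu(XY)-T^*)h,\\
G^*g_\nu&\to h, & G^*Sg_\nu&\to(\mu(X^2)-T)h,\\
H^*g'_\nu&\to h, & H^*Sg'_\nu&\to\mu'(XY)h,\\
G^*g'_\nu&\to0, & G^*Sg'_\nu&\to\mu'(X^2)h.
\end{align*}
By \eqref{CS}, $\langle CSg_\nu,g'_\nu\rangle=\langle Cg_\nu,Sg'_\nu\rangle$. Substituting $C=HH^*-GG^*$ and passing to the limit, we obtain
$$\mu(XY)-\langle T^*h,h\rangle=-\overline{\mu'(X^2)}.$$
This holds for every unit vector $h$, so $T$ is scalar. By Lemma \ref{basic}(iii), $\phi$ is constant, a contradiction. Hence $\phi$ is collinear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M. B. Abrahamse, \emph{Subnormal Toeplitz operators and functions of bounded type}, Duke Math. J. \textbf{43} (1976), 597--604.

\bibitem{Campbell} S. L. Campbell, \emph{Linear operators for which $T^*T$ and $T+T^*$ commute}, Pacific J. Math. \textbf{61} (1975), 53--57.

\bibitem{Cowen} C. C. Cowen, \emph{Hyponormality of Toeplitz operators}, Proc. Amer. Math. Soc. \textbf{103} (1988), 809--812.

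\bibitem{CL} C. C. Cowen and J. J. Long, \emph{Some subnormal Toeplitz operators}, J. Reine Angew. Math. \textbf{351} (1984), 216--220.

\bibitem{Das} N. Das, \emph{The kernel of a Hankel operator on the Bergman space}, Bull. London Math. Soc. \textbf{31} (1999), 75--80.

\bibitem{DWZ} X. Ding, Y. Wu and X. Zhao, \emph{Invertibility and spectral properties of dual Toeplitz operators}, J. Math. Anal. Appl. \textbf{484} (2020).

\bibitem{Douglas} R. G. Douglas, \emph{On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. \textbf{17} (1966), 413--415.

\bibitem{Guediri} H. Guediri, \emph{Quasinormality and numerical ranges of certain classes of dual Toeplitz operators}, Abstr. Appl. Anal. \textbf{2010}, Article ID 426319.

\bibitem{Halmos} P. R. Halmos, \emph{Ten problems in Hilbert space}, Bull. Amer. Math. Soc. \textbf{76} (1970), 887--933.

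\bibitem{IW} T. Ito and T. K. Wong, \emph{Subnormality and quasinormality of Toeplitz operators}, Proc. Amer. Math. Soc. \textbf{34} (1972), 157--164.

\bibitem{KLSZ} L. Kong, Y. Li, D. Sun and D. Zheng, \emph{Hyponormal and subnormal dual Toeplitz operators}, arXiv:2610.34017.

\bibitem{NT} T. Nakazi and K. Takahashi, \emph{Hyponormal Toeplitz operators and extremal problems of Hardy spaces}, Trans. Amer. Math. Soc. \textbf{338} (1993), 753--767.

\bibitem{SZ} K. Stroethoff and D. Zheng, \emph{Algebraic and spectral properties of dual Toeplitz operators}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2495--2520.

\bibitem{WZ} J. Wang and X. Zhao, \emph{Zero products of Toeplitz operators with harmonic symbols on the Bergman space of the unit ball}, arXiv:2610.26139.

\end{thebibliography}

\end{document}
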